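# Graviton Casimir energies of odd-dimensional spheres and constraints on extra dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casimir energy of gravitons in compact dimensions contributes to the cosmological constant. For spheres, its gauge-independent value has been known only for the circle and for the logarithmic term on $S^2$, $S^4$ and $S^6$. We evaluate the one-loop Vilkovisky–DeWitt determinant exactly, mode by mode, for any compact Einstein internal space. This gives the finite energy on every odd sphere. For radius $a$ we find $a^4u=-0.180$, $2.69$ and $-22.0$ on $S^3$, $S^5$ and $S^7$, and we prove that the energy on $S^N$ grows exponentially with $N$. Barring cancellations, dark energy and torsion-balance data then exclude a purely gravitational bulk on $S^N$ for $2\le N\le7$ and for all sufficiently large $N$.

---

The observed dark energy density [1] defines a length within reach of the laboratory,

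$$\rho_\Lambda^{-1/4}\simeq 88\ \mu{\rm m}\qquad(\hbar=c=1).\tag{1}$$

Quantum fields on $N$ compact dimensions of size $a$ add to the four-dimensional vacuum energy a term

$$u=\frac{\alpha_N\ln(a/L_{\rm Pl})+\beta_N}{a^4},\tag{2}$$

with $\alpha_N=0$ for odd $N$. Milton, Kantowski, Kao and Wang [2] observed that this term should not exceed the cosmological value. That bounds $a$ from below, while tests of Newton's law bound it from above.

The circle was treated by Appelquist and Chodos [3]. Candelas and Weinberg [4] treated matter fields on odd spheres, and Kantowski and Milton [5] treated even spheres. Gravitons are harder, because $M^4\times S^N$ does not solve the vacuum field equations. The early results [6] therefore depend on the gauge, and the Vilkovisky–DeWitt effective action [7] is needed. That action was evaluated for flat internal spaces in Ref. [8]. Cho and Kantowski [9] then extended the method of Barvinsky and Vilkovisky [10] to obtain $\alpha_2$, $\alpha_4$ and $\alpha_6$.

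Their method expands in the field equations and keeps finitely many terms, so it does not give the finite part. The graviton entries for $S^3$, $S^5$ and $S^7$ were left blank in Ref. [2], whose authors singled them out as an open problem. To our knowledge it has remained open. The exact calculation on $S^1\times S^3$ in Ref. [11] uses the conventional effective action, and recent work on Casimir dark energy and the "dark dimension" mainly concerns flat internal spaces [12].

Here we sum the expansion to all orders. We first obtain the determinant for any Einstein internal space, in Eqs. (5)–(11). We then specialize to spheres, evaluate the missing energies, and determine the behavior at large $N$.

Let the internal space be closed, with $N\ge2$ and $R_{ab}=rg_{ab}$. Put $D=4+N$ and let $\Lambda$ be the bulk cosmological constant. We work in Euclidean signature, with Vilkovisky's field-space metric $G(h,h)=\int(h_{AB}h^{AB}-\frac12h^2)$. The gauge function is $\chi_A=\nabla^Bh_{AB}-\frac12\nabla_Ah$, and the ghost operator is $\mathcal N=-\Box-{\rm Ric}$.

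At one loop the Vilkovisky–DeWitt action may be computed in the Landau–DeWitt gauge, using only the Christoffel connection of $G$ [13]. Thus

$$\Gamma=\tfrac12\ln\det(G^{-1}H)+\tfrac12\ln\det(2\chi H^{-1}\chi^\dagger)-\ln\det\mathcal N.\tag{3}$$

Expanding the middle term reproduces Eqs. (30) and (36) of Ref. [9]. The covariant Hessian $H$, including the harmonic gauge-fixing term, is given by Eqs. (48) and (49) of that paper. With $\Delta_L$ the Lichnerowicz operator, it reads

$$H(h,h)=G\big(h,(\Delta_L+\mu)h\big)+\int\big(hR^{AB}h_{AB}-2R^{AB}h_{AC}h_B{}^C\big),\qquad \mu=\frac{Nr}2-\frac{D\Lambda}{D-2}.\tag{4}$$

On an Einstein space, $\Delta_L$ commutes with the gradients that build tensors from scalar and vector harmonics [14]. Hence Eq. (3) splits into finite blocks. Each harmonic, with eigenvalue $\lambda$, contributes $\frac12\int d^4p\,(2\pi)^{-4}\ln F$ to $u$. We write $x=p^2$.

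A transverse traceless tensor harmonic is unconstrained, so

$$F_T=x+\lambda+\mu-2r.\tag{5}$$

For a transverse vector harmonic $V_a$, the ghost eigenvalue is $w=x+\lambda-2r$. Three modes $h_{\mu a}$ are unconstrained and have eigenvalue $w+\mu+r$. The normalized modes $p_\mu V_a$ and $\nabla_{(a}V_{b)}$ have eigenvalues $w+\mu+r$ and $w+\mu$. They enter $\chi$ with coefficients $\sqrt{x/2}$ and $\sqrt{(\lambda-2r)/2}$. Therefore

$$F_V=(w+\mu+r)^3\,\frac{P_2}{w^2},\qquad P_2=w(w+\mu+r)-rx.\tag{6}$$

For a scalar harmonic, put $z=x+\lambda$ and $Y=z+\mu-r$. The five four-dimensional spin-two modes have eigenvalue $Y+r$. Each of the three spin-one polarizations supplies two modes, with eigenvalues $Y+r$ and $Y$ and with coefficients $\sqrt{x/2}$ and $\sqrt{\lambda/2}$ in $\chi$. Each polarization thus gives $P_1/z^2$, where

$$P_1=z(z+\mu)-rx.\tag{7}$$

Five spin-zero modes remain. Let $t$, $c$ and $\sigma$ be the normalized amplitudes of the traceless part of $p_\mu p_\nu$, of $p_\mu\nabla_a$, and of the traceless part of $\nabla_a\nabla_b$. Let $\psi=h^\mu{}_\mu$ and $\phi=h^a{}_a$. With $\nu=(N-2)/N$ and $\tau^2=(N-1)\lambda/N-r$,

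$$\begin{aligned}
H&=(Y+r)t^2+Yc^2+(Y-r)\sigma^2-\tfrac14(Y+r)\psi^2-Y\psi\phi-\tfrac\nu2(Y-r)\phi^2,\\
\chi_1&=\sqrt x\,\big(\tfrac{\sqrt3}2t-\tfrac14\psi-\tfrac12\phi\big)+\sqrt{\lambda/2}\,c,\\
\chi_2&=\sqrt{x/2}\,c+\tau\sigma-\tfrac12\sqrt\lambda\,(\psi+\nu\phi).
\end{aligned}\tag{8}$$

Define

$$\delta=\frac{N-2}{N+2}\,r^2,\qquad \epsilon=\frac{3\delta+r^2}2,\qquad q=Y^2+\delta.$$

Relative to $G$, the $(\psi,\phi)$ block $B$ of $H$ has determinant $q$. For $v_1=(\frac14,\frac12)$ and $v_2=(\frac12,\frac\nu2)$, inversion gives

$$v_1B^{-1}v_1=-\frac{Y-r}{4q},\qquad v_1B^{-1}v_2=-\frac Y{2q},\qquad v_2B^{-1}v_2=-\frac{\nu(Y+r)}{2q}.$$

The matrix $\mathcal M=2\chi H^{-1}\chi^\dagger$ is then

$$\mathcal M_{11}=\frac\lambda Y+\frac{x(Y^2+\epsilon)}{(Y+r)q},\qquad
\mathcal M_{12}=\frac{\delta\sqrt{x\lambda}}{Yq},\qquad
\mathcal M_{22}=\frac xY+\frac{\lambda(Y^2+3\delta)-2rq}{(Y-r)q}.\tag{9}$$

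All denominators cancel in $P_3=(Y^2-r^2)Yq\det\mathcal M$, because

$$(Y^2+\epsilon)(Y^2+3\delta)+(Y^2-r^2)(Y^2+2\delta)=q\,(2Y^2+3\epsilon-2r^2).$$

The result is

$$\begin{aligned}
P_3={}&x^2(Y-r)(Y^2+\epsilon)+\lambda^2(Y+r)(Y^2+3\delta)+x\lambda Y(2Y^2+3\epsilon-2r^2)\\
&-2r\big[xY(Y^2+\epsilon)+\lambda(Y+r)(Y^2+\delta)\big].
\end{aligned}\tag{10}$$

The two ghost eigenvalues are $z$ and $z-2r$, so

$$F_S=(Y+r)^5\left(\frac{P_1}{z^2}\right)^3\frac{P_3}{z^2(z-2r)^2}.\tag{11}$$

Three kinds of harmonic lack some of these modes.

- A Killing vector has $\lambda=2r$, and the factor $x+\mu$ must be removed from $F_V$.
- If $\tau=0$, the mode $\sigma$ is absent, and the factor $Y-r$ must be removed from $F_S$.
- The constant scalar has only $t$, $\psi$ and $\phi$ in its spin-zero sector. It gives $(x+\mu)^5(Y^2+\epsilon)/x^4$, which equals $F_S/F_V$ at $\lambda=0$.

This completes the determinant. As a check, for $r=\Lambda=0$ we obtain $F_T=z$, $F_V=z^3$ and $F_S=z^6$, which count the $D(D-3)/2$ graviton polarizations.

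Now take the unit sphere, with $\Lambda a^2\ll1$ as in Ref. [2]. Put

$$r=n=N-1,\qquad \rho=\frac n2,\qquad M^2=\frac{N^2-1}4,\qquad k=l+\rho,\qquad \zeta=x+k^2,$$

where $l$ is the angular momentum. The known spectra [14] give $z=\zeta-\rho^2$, $w=z-N$ and $F_T=Y+r=\zeta+M^2$. The scalar, vector and tensor degeneracies are

$$d_0=\frac{2k\,\Gamma(k+\rho)}{n!\,\Gamma(k-\rho+1)},\qquad
\frac{d_1}{d_0}=n\,\frac{k^2-\rho^2}{k^2-(\rho-1)^2},\qquad
\frac{d_2}{d_0}=\frac{(N+1)(N-2)}2\,\frac{k^2-(\rho+1)^2}{k^2-(\rho-1)^2}.\tag{12}$$

These are polynomials in $k$, even for odd $N$ and odd for even $N$.

For $N\ge3$, extend every sum down to the smallest $k\ge0$, giving $k=0$ half weight and marking this by a prime. The only nonzero weights introduced are $d_1(\rho-1)=-1$, $d_2(\rho-1)=-(N+1)$ and $d_2(\rho)=-N(N+1)/2$. They remove, respectively, $F_V$ at $\lambda=0$, the factors $Y-r$ at $l=1$, and the Killing factors $x+\mu$. These are exactly the three corrections listed above. Hence

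$$a^4u=\frac1{32\pi^2}\sum_{j=1}^5{\sum_k}'D_j(k)\int_0^\infty x\,dx\,\ln|F_j|,\tag{13}$$

with the following factors and weights:

| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $F_j$ | $\zeta+M^2$ | $\zeta+M^2-1$ | $P_1/z^2$ | $P_2/w^2$ | $P_3/[z^2(z-2n)^2]$ |
| $D_j$ | $5d_0+d_2$ | $3d_1$ | $3d_0$ | $d_1$ | $d_0$ |

The absolute value selects the real part of the energy. For $N\ge3$, both the ghost operator and $P_3$ have a negative mode at $l=1$, so the energy also has an imaginary part, as in Ref. [6]. We use only the real part.

Let $P$ be any polynomial in a numerator or denominator of an $F_j$, and let $d$ be its weight, counted negatively for denominators. On the ray $x=s\zeta$, $0\le s\le1$, $P$ is monic in $\zeta$. Call its zeros $\zeta_i(s)$. Their power sums $p_m(s)=\sum_i\zeta_i^m$ are polynomials in $s$, and for large $\zeta$

$$\ln P=p_0\ln\zeta-\sum_{m\ge1}\frac{p_m(s)}{m\,\zeta^m}.$$

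Integrating over $x$ replaces $s^j$ in the $m$th term by $\langle s^j\rangle_m=(2)_j/(m)_j$, where $(m)_j$ is the rising factorial.

For even $N$, write each term as a proper-time integral and cut it off at $L_{\rm Pl}^2$. This gives $\alpha_N=-c_N/16\pi^2$, where

$$c_N=\text{coefficient of }t^2\text{ in }\sum_P\Big(\sum_kd(k)e^{-tk^2}\Big)\sum_{m\ge0}\frac{\langle p_m\rangle_m}{m!}\,t^m.\tag{14}$$

The contributions for $N=2,4,6$ are listed in Table I. We obtain $\alpha_2=2249/(13440\pi^2)=1.70\times10^{-2}$, in agreement with Cho and Kantowski. We also find $\alpha_4=-0.480$ and $\alpha_6=5.35$, whereas their values, as quoted in Ref. [2], are $-0.489$ and $5.10$. We have not located the origin of these differences of 2% and 5%. None of our conclusions depends on them.

For odd $N$, factor $P=\prod_i(x+m_i^2)$ and set $f(k)=\sum_im_i^4\ln|m_i^2|$. In dimensional regularization,

$$64\pi^2\beta_N=\sum_P{\sum_k}'d(k)f(k).\tag{15}$$

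Once $k^2>\max_{i,s}|\zeta_i(s)|$, we have the convergent expansion

$$f(k)=S(k)\ln k^2+Q(k)-2\sum_{m\ge3}\frac{\langle p_m\rangle_m\,k^{4-2m}}{m(m-1)(m-2)},\tag{16}$$

where $S=\sum_im_i^4$ and $Q$ are even polynomials. Since $d$ is also even, no term $1/k$ occurs, and the sum over $k$ has no pole. The pole of the momentum integral multiplies $\sum'_kd\,S$, which vanishes because $\zeta_R(0)=-\frac12$ and $\zeta_R(-2j)=0$ for $j\ge1$. Thus $\beta_N$ is finite for every odd $N\ge3$. Equations (15) and (16) give it as finitely many logarithms plus a geometrically convergent series of Hurwitz zeta values.

This series involves large cancellations, so we also derive a second form. Split the sum over $k$ into an integral and a remainder:

$$64\pi\beta_N=\sum_P{\rm Re}\,(L_P+T_P).\tag{17}$$

In the integral, change variables from $(x,k)$ to $(s,\zeta)$. Then use the analytically continued formula $\int_0^\infty\zeta^{b-1}\ln(\zeta+y)\,d\zeta=\pi y^b/(b\sin\pi b)$, with $b$ a half-integer. This gives

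$$L_P=\int_0^1\frac{s\,ds}{\sqrt{1-s}}\sum_i\int_0^{-\zeta_i(s)}y^{3/2}\,d\big(i\sqrt{(1-s)y}\big)\,dy.\tag{18}$$

For $P=\zeta+M^2$ this reduces to the elementary integral $\int_0^M(M^2-\kappa^2)^2d(i\kappa)\,d\kappa$. Positive zeros $\zeta_i$ do not contribute to the real part.

For the remainder, factor $P=\prod_i(k^2+\kappa_i^2)$ at fixed $x$, with ${\rm Re}\,\kappa_i\ge0$. The regulated sum $\sum'_kd(k)/(k^2+\kappa^2)$ equals $(\pi/2\kappa)\,d(i\kappa)\coth\pi\kappa$. The corresponding integral is the same expression with $\coth$ replaced by 1. Integrating the difference in $\kappa$, and then by parts in $x$, we obtain

$$T_P=-2\sum_i\int_{x=0}^{x=\infty}\frac{x^2\,d(i\kappa_i)}{e^{2\pi\kappa_i}-1}\,d\kappa_i(x),\tag{19}$$

with principal values at poles. For a minimally coupled scalar on $S^3$, Eq. (19) gives $7.57\times10^{-5}$, the value found by Candelas and Weinberg.

Table II lists the terms of Eq. (17). They sum to

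$$\boxed{\ \beta_3=-0.180,\qquad\beta_5=2.69,\qquad\beta_7=-22.0.\ }\tag{20}$$

More than 90% of each value comes from the elementary integrals for $F_1$ and $F_2$. On $S^3$, for example, these are $-64\sqrt2/3$ and $-128/35$.

The other terms were evaluated by hand. In Eq. (18) we used five-point interpolation in $s$. In Eq. (19) we used Clausen series for the linear factors, and three-point Gauss–Laguerre quadrature for the rest, along paths with ${\rm Im}\,\kappa$ fixed.

As an independent check, we evaluated Eqs. (15) and (16) for $P_1$, $P_2$ and $P_3$ on $S^3$, and for $P_3$ on $S^5$, extrapolating the series beyond $m=6$. For instance, $P_3$ on $S^3$ has

$$S=5k^4-24k^2+47.6,\qquad Q=-20k^2+85.267,$$

and $\langle p_m\rangle_m=253.2,\ 1281.8,\ 6304.7,\ 31002$ for $m=3,\dots,6$. The series gives $-2.97$ for its contribution to $64\pi\beta_3$, and quadrature gives $-3.00$. In all four cases the methods agree to within $0.05$. We estimate the error in Eq. (20) at below 1%; this is not a certified bound.

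We next show that, as $N\to\infty$,

$$\left.\begin{aligned}(-1)^{(N-1)/2}\beta_N&\quad(N\text{ odd})\\ (-1)^{N/2+1}\tfrac\pi2\,\alpha_N&\quad(N\text{ even})\end{aligned}\right\}=\frac{\sqrt2\,N^{7/2}}{8\pi^{9/2}}\left(\frac{e^{\pi/4}}{\sqrt2}\right)^{N}\big[1+O(1/N)\big].\tag{21}$$

For even $N$, separating the integral over $k$ in Eq. (14) gives

$$c_N=\frac i2\sum_PL_P+\frac12\sum_P\sum_kd\,S,$$

with the last sum zeta-regularized. So both parities require an estimate of $L_P$ and of a remainder.

To locate the zeros, measure squared masses in units of $n$. Then $r=1$, $\mu=N/2$, and $\delta$ and $\epsilon$ are bounded. Set $x=s\zeta$. If $Y$ stays bounded, then $x/z\to s/2$ and $P_3/z^2$ tends to a monic cubic in $Y$. If $z$ stays bounded, then $x/Y\to s/2$ and

$$P_3/Y^3\to(z-s/2)(z-s/2-2).$$

Both limits are uniform in $s$. By Rouché's theorem, in the original units, $P_3$ has three zeros at $-M^2+O(N)$ and two real zeros at $\rho^2+O(N)$. Each of $P_1$ and $P_2$ has one zero of each kind, and the ghost zeros are all of the second kind.

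For $|k|\le\rho+O(1)$, Eq. (12) bounds every $|d(k)|$ by a power of $N$. Zeros of the second kind therefore contribute at most a power of $N$ to $L_P$.

The coefficients of $d(i\kappa)$ share a common phase. A zero of the first kind therefore contributes at most $I_d(M+O(1))$, where

$$I_d(M)=\int_0^M(M^2-\kappa^2)^2\,|d(i\kappa)|\,d\kappa.$$

The logarithmic derivative of $|d_0(i\kappa)|$ is bounded for $\kappa\ge1$, so shifting $M$ by $O(1)$ costs only a bounded factor. On the imaginary axis, $d_1/d_0=O(N)$ and $d_2/d_0=\frac12N^2[1+O(1/N)]$. The tensor harmonics in $F_1$ thus dominate, and

$$\Big|\sum_PL_P\Big|=\tfrac12N^2I_{d_0}(M)\,[1+O(1/N)],$$

with the phase of $d_0(iM)$. Stirling's formula gives $|d_0(iM)|\simeq2^{-\rho}e^{\pi N/4}/\sqrt{\pi N}$, with logarithmic derivative $\pi/2+O(1/N)$. Expanding at the endpoint gives $I_{d_0}(M)\simeq16N^2|d_0(iM)|/\pi^3$. Both estimates have relative error $O(1/N)$, and together they yield Eq. (21).

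It remains to show that the remainders grow at most as a power of $N$. For even $N$, the Abel–Plana formula turns $\sum_kd\,S$ into an integral of $d(it)S(it)/(e^{2\pi t}+1)$. The bound $|d_0(it)|\le2t\,\Gamma(\rho)^2\cosh(\pi t)/(\pi\,n!)$ then suffices.

For odd $N$, put $K=\rho+\frac{15}2$, and consider $x\ge0$ and ${\rm Re}\,k\ge K$. In units of $n$,

$$x\le{\rm Re}\,z-7+({\rm Im}\,z)^2/n.$$

For large $N$ this implies $|z|\ge3$, $|Y|\ge N/3$ and $x/(zY)=O(1/N)$. Consequently

$$\frac{P_3}{Y^3z^2}=1-\frac2z+O(1/N)\ne0.$$

The same estimates show that the other polynomials do not vanish there. Thus $f$ is analytic for ${\rm Re}\,k\ge K$, and it is bounded by powers of $N$ and $|k|$.

Apply the Abel–Plana formula at $K$. The sum and the integral over $0\le k<K$ are each bounded by a power of $N$. So is the vertical integral, because Eq. (12) bounds $|d(K+it)|$ by $e^{\pi|t|/2}$ times powers of $N$ and $1+|t|$. This proves Eq. (21). Its leading term is already within about 10% of all six computed coefficients.

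We can now confront these energies with the data. Following Ref. [2], we assume that the Casimir energy is not canceled by other contributions. We require only $|u|\le\rho_\Lambda$, so the sign plays no role. For odd $N$ this gives

$$a\ge|\beta_N|^{1/4}\,88\ \mu{\rm m}.\tag{22}$$

For even $N$ we replace $\beta_N$ by $\alpha_N\ln(a/L_{\rm Pl})$, where the logarithm is about 71.

The lightest Kaluza–Klein gravitons on $S^N$ produce a Yukawa force of range $a/\sqrt N$ and relative strength at least $N+1$ [15]. The torsion-balance experiment of Lee *et al.* [16] limits a toroidal radius to $30\ \mu$m, which corresponds to a Yukawa strength of $8/3$ [17]. Since $N+1>8/3$, we have

$$a<30\sqrt N\ \mu{\rm m}.\tag{23}$$

Table III shows that the two limits are incompatible for every $2\le N\le7$. The three even cases could have been excluded by combining Refs. [9] and [16]; the three odd cases require Eq. (20). The margin is narrow only for $S^3$. There the energy is also negative, which by itself excludes it under the criterion of Ref. [2].

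By Eq. (21), the lower limit grows exponentially with $N$ while the upper limit grows as $\sqrt N$. All sufficiently large $N$ are therefore excluded too. We have not made this threshold explicit, so intermediate values beyond eleven-dimensional spacetime must be checked individually from Eqs. (14) and (17).

A modest number of matter fields does not change the conclusion. With the scalar and fermion energies tabulated in Ref. [2], canceling Eq. (20) would take about $900$ massless species on $S^3$, and more than $2\times10^4$ on $S^5$ or $S^7$. The argument does share the limitations of Ref. [2]. The background is held fixed, the effective action is the one defined by Vilkovisky's metric, and a tuned bulk term or flux could offset $u$. Under these assumptions, the circle is the only spherical compactification of pure gravity in at most eleven dimensions that the data allow.

---

**TABLE I.** Contributions to $c_N=-16\pi^2\alpha_N$ from Eq. (14). For $N=2$ we have $d_0=d_1=2k$ and $d_2=0$, and the exceptional modes must be removed separately. They consist of two copies of $F_V$ at $\lambda=0$ and six factors $x+1$, each contributing $\frac12$.

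| Factor | $S^2$ | $S^4$ | $S^6$ |
|---|---|---|---|
| $F_1$ | $-17/63$ | $11021/189$ | $-557.512$ |
| $F_2$ | $4/105$ | $23981/1680$ | $-194.728$ |
| $F_3$ | $3/20$ | $1311/560$ | $-20.346$ |
| $F_4$ | $11/15$ | $1303/240$ | $-24.617$ |
| $F_5$ | $1691/2520$ | $-68759/15120$ | $-47.194$ |
| Exceptional modes | $-4$ | 0 | 0 |
| Total | $-2249/840$ | $40937/540$ | $-844.397$ |

**TABLE II.** Contributions to $64\pi\beta_N$ from Eqs. (18) and (19), with the ghost denominators included. For $F_3$, $F_4$ and $F_5$ on $S^3$, the entries for $T$ are the series values minus $L$.

| Factor | $S^3$: $L$ | $S^3$: $T$ | $S^5$: $L$ | $S^5$: $T$ | $S^7$: $L$ | $S^7$: $T$ |
|---|---|---|---|---|---|---|
| $F_1$ | $-30.17$ | $0.00$ | $382.96$ | $0.0$ | $-2971.4$ | $0.0$ |
| $F_2$ | $-3.66$ | $0.00$ | $120.68$ | $0.0$ | $-1076.3$ | $0.0$ |
| $F_3$ | $-0.76$ | $-0.11$ | $14.38$ | $0.0$ | $-101.9$ | $-0.1$ |
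| $F_4$ | $-0.60$ | $0.09$ | $23.74$ | $-1.3$ | $-236.4$ | $-6.7$ |
| $F_5$ | $-0.43$ | $-0.49$ | $2.30$ | $-2.4$ | $-11.5$ | $-9.7$ |
| Total $L+T$ | $-36.1$ | | $540.4$ | | $-4414$ | |

**TABLE III.** Graviton Casimir coefficients and the limits (22) and (23) on the radius. An asterisk marks a negative energy.

| Geometry | Coefficient | Lower limit ($\mu$m) | Upper limit ($\mu$m) |
|---|---|---|---|
| $S^2$ | $\alpha=1.70\times10^{-2}$ | 92 | 42 |
| $S^3$ | $\beta=-0.180$ | 57* | 52 |
| $S^4$ | $\alpha=-0.480$ | 210* | 60 |
| $S^5$ | $\beta=2.69$ | 113 | 67 |
| $S^6$ | $\alpha=5.35$ | 390 | 73 |
| $S^7$ | $\beta=-22.0$ | 190* | 79 |

---

[1] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).

[2] K. A. Milton, R. Kantowski, C. Kao, and Y. Wang, hep-ph/0105250; see also K. A. Milton, hep-th/0107241.

[3] T. Appelquist and A. Chodos, Phys. Rev. Lett. **50**, 141 (1983).

[4] P. Candelas and S. Weinberg, Nucl. Phys. B **237**, 397 (1984).

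[5] R. Kantowski and K. A. Milton, Phys. Rev. D **35**, 549 (1987); **36**, 3712 (1987).

[6] A. Chodos and E. Myers, Phys. Rev. D **31**, 3064 (1985); M. H. Sarmadi, Nucl. Phys. B **263**, 187 (1986).

[7] G. A. Vilkovisky, Nucl. Phys. B **234**, 125 (1984); B. S. DeWitt, in *Quantum Field Theory and Quantum Statistics* (Hilger, Bristol, 1987).

[8] S. R. Huggins, G. Kunstatter, H. P. Leivo, and D. J. Toms, Phys. Rev. Lett. **58**, 296 (1987); I. L. Buchbinder, P. M. Lavrov, and S. D. Odintsov, Nucl. Phys. B **308**, 191 (1988).

[9] H. T. Cho and R. Kantowski, Phys. Rev. D **62**, 124003 (2000), hep-th/0004082. Equation numbers refer to the arXiv version.

[10] A. O. Barvinsky and G. A. Vilkovisky, Phys. Rep. **119**, 1 (1985).

[11] I. G. Avramidi and S. J. Collopy, JHEP **11**, 193 (2015).

[12] M. Montero, C. Vafa, and I. Valenzuela, JHEP **02**, 022 (2023); T. Katayama *et al.*, arXiv:2603.19819; B. Valeixo Bento, arXiv:2607.26140; D. Lüst and J. Masias, arXiv:2609.16103.

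[13] E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B **234**, 509 (1984).

[14] M. A. Rubin and C. R. Ordóñez, J. Math. Phys. **25**, 2888 (1984); K. Hinterbichler, J. Levin, and C. Zukowski, arXiv:1310.6353.

[15] A. Kehagias and K. Sfetsos, Phys. Lett. B **472**, 39 (2000).

[16] J. G. Lee, E. G. Adelberger, T. S. Cook, S. M. Fleischer, and B. R. Heckel, Phys. Rev. Lett. **124**, 101101 (2020).

[17] E. G. Adelberger, B. R. Heckel, and A. E. Nelson, Annu. Rev. Nucl. Part. Sci. **53**, 77 (2003).
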